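\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Di}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Rem}[Th]{Remark}
\title{Projections in the Space $H^{\infty}$ and a Widom Type Criterion for Riemann Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $U$ be a non-compact Riemann surface covered by the unit disk $\Di$. We prove that a fibrewise Forelli projector $H^\infty(\Di)\to H^\infty(U)$ exists if and only if the superlevel sets of Green potentials on $U$ satisfy a topological condition of Widom type. As an application we prove Brudnyi's conjecture on domains obtained from $\Di$ by removing disks of pseudohyperbolic radius at least $c$. The best bound for the norm in that conjecture is $1/c$, up to logarithmic factors.
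\end{abstract}

\section{Introduction.}

{\bf 1.1.} The bounded holomorphic functions on a complex manifold $X$ form a Banach algebra $H^\infty(X)$ under the supremum norm. Throughout, $U$ is a non-compact Riemann surface with universal covering $p:\Di\to U$ and deck group $\Gamma$. Functions on $U$ are identified with $\Gamma$-invariant functions on $\Di$. We study bounded projectors $P:H^\infty(\Di)\to H^\infty(U)$ such that
\begin{equation}\label{module}
P(f_1f_2)=P(f_1)f_2,\qquad f_1\in H^\infty(\Di),\ f_2\in H^\infty(U).
\end{equation}
Forelli [F] found one when $U$ is {\em bordered}, that is, the interior of a compact bordered surface; see also Earle and Marden [EM]. Carleson [Ca2] treated complements of homogeneous subsets of the line. Jones and Marshall [JM] treated surfaces on which the critical points of the Green function form an interpolating sequence. Brudnyi [Br, Theorem 1.1] constructed projectors of uniformly bounded norm for domains in coverings of suitable relatively compact domains of Stein manifolds. His theorem gives (\ref{module}) when $U$ lies in a covering of a bordered surface and the inclusion is injective on $\pi_1$; it is applied further in [Br1]. All these results give sufficient conditions. Here we give one that is also necessary.

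We consider the class of projectors constructed in [Br]. A {\em fibrewise projector} is a holomorphic family of functionals $P_z\in l^\infty(\Gamma)^*$, $z\in\Di$, such that
\begin{equation}\label{fibre}
P_z[1]=1,\qquad P_{\delta z}[(x_{\gamma\delta})_\gamma]=P_z[(x_\gamma)_\gamma]\ \ (\delta\in\Gamma),\qquad \|P\|:=\sup_z\|P_z\|<\infty .
\end{equation}
The operator $Pf(z):=P_z[(f(\gamma z))_\gamma]$ is then a projector of norm at most $\|P\|$ satisfying (\ref{module}). We call $P$ {\em normal} if each $P_z$ is weak $*$ continuous. Equivalently, $P_z[x]=\sum_\gamma h(\gamma z)x_\gamma$, where $h$ is holomorphic, $\sum_\gamma h\circ\gamma=1$ and $\sum_\gamma|h\circ\gamma|\le\|P\|$. A normal projector has properties (1)--(4) of [Br, Theorem 1.1]. The same definitions apply to any regular covering of a complex manifold.

Let $g_U$ be the Green function of $U$, with singularity $-\log|z|$, and let $G_U\nu=\int g_U(\cdot,x)\,d\nu(x)$. For an open set $\Omega\subset U$ put
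$$
\chi_-(\Omega):=\sum_{\Omega'}\max\{b_1(\Omega')-1,0\},
$$
where $\Omega'$ runs over the components of $\Omega$ and $b_1$ is the first Betti number. Define
\begin{equation}\label{W}
W(U):=\sup_\nu\int_0^\infty\chi_-(\{G_U\nu>t\})\,dt,
\end{equation}
the supremum being over probability measures on $U$. If $U$ has no Green function we put $g_U\equiv\infty$; then $W(U)=\infty$. Widom's condition [W] amounts to the finiteness of the integral in (\ref{W}) for one point mass $\nu$.

A {\em puncture} of $U$ is a cusp, corresponding to a parabolic element of $\Gamma$. The letter $C$ denotes absolute constants unless a dependence is indicated.

\begin{Th}\label{main}
Let $W=W(U)$.
\begin{description}
\item[{\rm (1)}] $U$ admits a fibrewise projector if and only if $W<\infty$.
\item[{\rm (2)}] $U$ admits a normal projector if and only if $W<\infty$ and $U$ has no punctures.
\item[{\rm (3)}] In both cases one can achieve $\|P\|\le C\sqrt{1+W}\,e^{W}$.
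\item[{\rm (4)}] Every fibrewise projector satisfies $W\le C(1+\log\|P\|)$.
\end{description}
\end{Th}

\begin{Cor}\label{corona}
Let $W(U)<\infty$, and let $f_1,\dots,f_n\in H^\infty(U)$ satisfy $0<\delta\le\max_j|f_j|\le1$. Then $\sum f_ju_j=1$ for some $u_j\in H^\infty(U)$ with
$$\|u_j\|\le C(n,\delta)\sqrt{1+W(U)}\,e^{W(U)}.$$
\end{Cor}

\begin{Rem}
{\rm Theorem \ref{main} contains the one-dimensional case of [Br, Theorem 1.1]; see Remark \ref{recover}. We claim nothing new for Stein manifolds of higher dimension. The necessity statements concern fibrewise projectors. Some such restriction is needed, since $f\mapsto f(0)$ satisfies (\ref{module}) whenever $H^\infty(U)=\mathbb C$. The exponent in (3) is sharp (Section 5), but we have not found the best constant in (4).}
\end{Rem}

\noindent{\bf 1.2.} Our second theorem estimates $W$ for subdomains. Let $V$ be a Riemann surface with a Green function and let $U\subset V$ be a domain. A {\em hole} of $U$ is a component of $V\setminus U$ lying in a disk of $V$ bounded by a Jordan curve in $U$. There are no holes if $\pi_1(U)\to\pi_1(V)$ is injective. The {\em Robin constant} of a compact set $X\subset V$ is
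$$
\rho_V(X):=\inf_\mu\iint g_V\,d\mu\,d\mu,
$$
where $\mu$ runs over probability measures on $X$.

\begin{Th}\label{holes}
Suppose that $0\le\rho<\infty$ and $\rho_V(X)\le\rho$ for every hole $X$ of $U$. Then
$$W(U)\le W(V)+\rho .$$
If $V$ has no punctures, neither has $U$.
\end{Th}

Nothing is assumed about the number of the holes or the distances between them.

\begin{Cor}\label{cover}
If in Theorem \ref{holes} the surface $V$ is a covering of a bordered surface $N$, then $U$ admits a normal projector with $\|P\|\le C(N)\sqrt{1+\rho}\,e^\rho$.
\end{Cor}

The case without holes is [Br, Corollary 1.2]. The next statement proves the conjecture made in [Br, Remark 1.4].

\begin{Cor}\label{conj}
Let $U$ be a domain obtained from $\Di$ by removing finitely or countably many disjoint closed disks of pseudohyperbolic radius at least $c$. Then $U$ admits a normal projector with
$$\|P\|\le\frac Cc\sqrt{\log\frac ec}\ .$$
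\end{Cor}

In Section 5 we give such domains on which every fibrewise projector has norm at least $(Cc\log^2(1/c))^{-1}$.

Several classical ideas enter the proofs. The use of Poincar\'e series goes back to [EM]. Proposition \ref{estimate} is a form of Fefferman's inequality, and the integration by parts in its proof is modelled on Wolff's proof of the corona theorem (see [Ga]). Lemma \ref{entropy} is akin to the identity relating harmonic measure to the critical values of the Green function used in [JW]. Theorem \ref{holes} rests on the length--area method.

\section{Construction of Potentials.}

{\bf 2.1. Definitions and Reductions.} An open subset of $U$, or a compact subsurface with smooth boundary, is {\em incompressible} if the fundamental group of each component injects into $\pi_1(U)$. By the minimum principle, superlevel sets of superharmonic functions are incompressible.

If $S\subset\operatorname{int}S'$ are compact incompressible subsurfaces, then $\chi_-(S)\le\chi_-(S')$. Indeed, discard the disk components of $S$, and then the components of $S'$ missing $S$. No component of $\overline{S'\setminus S}$ is now a disk, so the claim follows from additivity of the Euler characteristic $\chi$. By exhaustion, every incompressible open set $\Omega$ satisfies
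\begin{equation}\label{mono}
\chi_-(\Omega)=\sup\{\chi_-(S):S\subset\Omega\ \text{compact and incompressible}\}.
\end{equation}
In particular, $\chi_-$ is monotone on such sets.

Fix a {\em regular exhaustion} $R_1\Subset R_2\Subset\cdots$ of $U$. Thus the $R_n$ are domains with analytic boundary and union $U$, and no component of $U\setminus R_n$ is compact. Each $R_n$ is incompressible.

\begin{Lm}\label{exh}
We have $W(R_n)\le W(U)$. Moreover, $W(U)$ is the supremum of
$\int_0^\infty\chi_-(\{G_{R_n}\nu>t\})\,dt$ over all $n$ and all finitely supported probability measures $\nu$ on $R_n$.
\end{Lm}
{\bf Proof.} The first claim follows from $g_{R_n}\le g_U$ and (\ref{mono}). Given a probability measure $\nu$ on $U$, choose finitely supported probability measures $\nu_n$ on $R_n$ converging weakly to $\nu$. Let $S\subset\{G_U\nu>t\}$ be compact. Then $\int\min(g_{R_j},j)\,d\nu>t$ on $S$ for some $j$. Hence $G_{R_n}\nu_n>t$ on $S$ for large $n$. Now apply (\ref{mono}) and Fatou's lemma. \hfill$\Box$

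\begin{Lm}\label{pull}
Let $P$ be a fibrewise projector for $U$, and let $i:X\to U$ be a holomorphic map of a connected complex manifold. Then the covering of $X$ corresponding to $\ker i_*$ admits a fibrewise projector of norm at most $\|P\|$. It is normal if $P$ is.
\end{Lm}
{\bf Proof.} The deck group is identified with a subgroup $\Gamma'\subset\Gamma$, and $i$ lifts to a $\Gamma'$-equivariant map $\tilde\imath$ into $\Di$. Write $\Gamma=\bigsqcup_j\tau_j\Gamma'$, and extend $x\in l^\infty(\Gamma')$ by $\tilde x_{\tau_j\gamma}=x_\gamma$. The functionals $x\mapsto P_{\tilde\imath(z)}[\tilde x]$ have the required properties. \hfill$\Box$

\medskip
\noindent{\bf 2.2. Main Construction.} In this subsection $R=\Di/\Gamma$ is bordered; $R=\Di$ is allowed. The limit set $\Lambda\subset\T=\partial\Di$ has length zero, $\overline R=(\overline\Di\setminus\Lambda)/\Gamma$, and $\sum|\gamma'|$ converges locally uniformly on $\overline\Di\setminus\Lambda$. The symbols $\nabla,\Delta,dA,ds$ refer to the metric $\lambda|dz|$, $\lambda=2/(1-|z|^2)$, of curvature $-1$. Put
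$$
k(z,x):=1-\left|\frac{z-x}{1-\bar xz}\right|^2=\frac2{1+\cosh d(z,x)},\qquad Y_x:=-\nabla\log k(\cdot,x),
$$
where $d$ is the hyperbolic distance. The Hessian of $\cosh d$ is $\cosh d$ times the metric. Hence, writing $k_{\tau\tau}$ for the Hessian on a unit vector $\tau$,
\begin{equation}\label{k}
|Y_x|^2=1-k,\qquad k+k_{\tau\tau}=k\left(\tfrac12k+2\langle Y_x,\tau\rangle^2\right),\qquad\Delta k=-k^2 .
\end{equation}
Also $\int_\Di k^2dA=4\pi$.

Let $\nu\ne0$ be a compactly supported positive measure on $R$, of mass $|\nu|$, and let $\tilde\nu$ be its invariant lift to $\Di$. Define
$$
H:=\int_\Di k(\cdot,x)\,d\tilde\nu(x),\qquad Y:=-\nabla\log H,\qquad d\sigma:=-\Delta H\,dA,\qquad m:=4\pi|\nu| .
$$
The function $H$ is real analytic on $\overline R$ and vanishes on $\partial R$ with nonzero normal derivative. Thus $H=G_R\sigma/2\pi$, and $\sigma(R)=m$. The flux of $H$ is a smooth positive measure $\omega$ on $\partial R$ of mass $m$. Since $HY=\int kY_x\,d\tilde\nu$, formula (\ref{k}) gives
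\begin{equation}\label{var}
H(1-|Y|^2)=\int k\,(k+|Y_x-Y|^2)\,d\tilde\nu\ \ge\ -\Delta H>0 .
\end{equation}
Both $H$ and $1-|Y|^2$ are smooth on $\overline R$ and vanish on $\partial R$. Therefore
$$
I:=\int_RH(1-|Y|^2)\,dA<\infty .
$$

\begin{Lm}\label{GB}
Let $\Omega_t=\{H>t\}$ and $J=\int_0^\infty\chi_-(\Omega_t)\,dt$. Then
$$\pi J\le I\le2m+2\pi J .$$
In particular, $I\le(2+W(R))m$.
\end{Lm}
{\bf Proof.} Off the critical set of $H$, which has area zero, put $N=Y/|Y|$ and let $\tau\perp N$ be a unit vector. Set
$$T:=H|Y|^2+H_{\tau\tau}.$$
Since $\langle Y,\tau\rangle=0$, formulas (\ref{k}) and (\ref{var}) give $0\le H+H_{\tau\tau}\le2H(1-|Y|^2)$. Hence $|T|\le H(1-|Y|^2)$.

Let $t$ be a regular value and $\Omega$ a component of $\Omega_t$. The geodesic curvature of $\partial\Omega$ is $-H_{\tau\tau}/|\nabla H|$, and $\operatorname{div}Y=|Y|^2-\Delta H/H$. The Gauss--Bonnet and divergence theorems give
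\begin{equation}\label{gb}
-2\pi\chi(\Omega)=\int_\Omega\Big(1-|Y|^2+\frac{\Delta H}H\Big)dA+\int_{\partial\Omega}\frac{T}{|\nabla H|}\,ds .
\end{equation}
Sum over the components with $\chi<0$ and integrate in $t$. By the coarea formula,
$2\pi J\le I+\int|T|\,dA\le2I$.

Summing (\ref{gb}) over all components instead, we get $2\pi J\ge I-m+\int T\,dA$. Now
$$T=\Delta H-H(\log H)_{NN}=\Delta H+H\langle N,\nabla|Y|\rangle .$$
It remains to show that the last term has nonnegative integral. The function $\theta=\frac12\log(|Y|^2+\varepsilon)$ is smooth on $\overline R$ and equals its maximum $\theta_1$ on $\partial R$. By Green's formula,
$$
\int_R\frac{|Y|^2}{|Y|^2+\varepsilon}\,H\langle N,\nabla|Y|\rangle\,dA=-\int_R\langle\nabla H,\nabla\theta\rangle\,dA=\int_R(\theta_1-\theta)\,d\sigma\ge0 .
$$
Let $\varepsilon\to0$, using dominated convergence. The last assertion holds because $2\pi J\le mW(R)$. \hfill$\Box$

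\begin{Lm}\label{compare}
If $|\nu|=1$, then $\int_0^\infty\chi_-(\{G_R\nu>t\})\,dt\le CI$.
\end{Lm}
{\bf Proof.} We use Beurling's circular projection. Let a point lie in a component of $\{G_R\nu>t\}$ that is not simply connected, and normalize the covering so that $0$ lies over this point. The lifted component through $0$ is invariant under an infinite group. So it meets every circle $|z|=s$, $0<s<1$. Since $g_\Di(z,x)\le g_\Di(|z|,|x|)$, we get $t\le\int g_\Di(s,|x|)\,d\tilde\nu(x)$. Integration over $0<s<1/2$ gives
\begin{equation}\label{beur}
t\le C\int(1-|x|^2)\,d\tilde\nu(x)=CH(0).
\end{equation}
Thus all such components lie in $\{2CH>t\}$. Apply (\ref{mono}) and Lemma \ref{GB}. \hfill$\Box$

\medskip
Let $w$ be a smooth positive measure on $\partial R$. By solving a Dirichlet problem we find a flat conformal metric on $\overline R$ whose boundary length element is $w$. On $\Di$ this metric is $|f||dz|$, where $f$ is holomorphic, and is smooth and zero-free on $\overline\Di\setminus\Lambda$. The form $\eta=f\,dz$ satisfies $\gamma^*\eta=\alpha(\gamma)\eta$ for a unimodular character $\alpha$. We call $\eta$ the {\em form associated with} $w$, and put
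$$|\eta|:=|f|/\lambda,\qquad\|\eta\|:=w(\partial R).$$
The function $|\eta|$ is smooth on $\overline R$, vanishes on $\partial R$ with flux $w$, and satisfies $\Delta\log|\eta|=-1$.

\begin{Lm}\label{entropy}
Let $\psi=\log(|\eta|/H)$ and $\psi_\nu=|\nu|^{-1}\int\psi\,d\nu$. Then
\begin{equation}\label{ent}
0\le\frac Im-\psi_\nu-\frac1m\int_{\partial R}\log\frac{d\omega}{dw}\,d\omega\le1 .
\end{equation}
Consequently,
\begin{equation}\label{embed}
\psi_\nu\le2+W(R)+\log(\|\eta\|/m).
\end{equation}
\end{Lm}
{\bf Proof.} The function $\psi$ is smooth on $\overline R$ and equals $\log(dw/d\omega)$ on $\partial R$. Further,
\begin{equation}\label{lap}
\Delta\psi=-(1-|Y|^2)-\Delta H/H,
\end{equation}
which lies in $[-1,0]$ by (\ref{var}). Green's formula for $H$ and $\psi$ reads
$$
I-m=\int_R\psi\,d\sigma+\int_{\partial R}\log\frac{d\omega}{dw}\,d\omega .
$$
On $\Di$ the function $\psi$ is superharmonic, and $\psi-\log(1-|z|^2)$ is subharmonic. The measure $k(\cdot,0)^2dA/4\pi$ is normalized Euclidean area, and $\log(1-|z|^2)$ has mean $-1$ with respect to it. By M\"obius invariance,
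$$
\psi(x)-1\le\frac1{4\pi}\int_\Di\psi\,k(\cdot,x)^2dA\le\psi(x).
$$
Integration against $\nu$ gives $\psi_\nu-1\le m^{-1}\int\psi\,d\sigma\le\psi_\nu$. This proves (\ref{ent}). By Jensen's inequality the boundary integral in (\ref{ent}) is at least $m\log(m/\|\eta\|)$. So (\ref{embed}) follows from Lemma \ref{GB}. \hfill$\Box$

\begin{Lm}\label{major}
Given $\eta$, one can choose $\nu$ so that $|\eta|\le2H$ on $R$ and $m\le e^{2+W(R)}\|\eta\|$.
\end{Lm}
{\bf Proof.} For a large constant $a$ and a small $\varepsilon<1/a$, the function $|\eta|+a|\eta|^2$ is subharmonic outside the compact set $E=\{|\eta|\ge\varepsilon\}$. Following Gauss, minimize
$$\int H\,d\nu-2\int|\eta|\,d\nu$$
over positive measures $\nu$ on $E$. The kernel $\sum_\gamma k(z,\gamma x)$ is symmetric, continuous and positive, so a nonzero minimizer exists. Adding point masses to it shows that $H\ge|\eta|$ on $E$. Rescaling it shows that equality holds $\nu$-a.e. Thus $\psi_\nu=0$, and (\ref{embed}) gives the bound for $m$. Outside $E$ the minimum principle gives $2H\ge|\eta|+a|\eta|^2$. \hfill$\Box$

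\section{Proof of Theorem \ref{main} and Corollary \ref{corona}.}

We keep the notation of Section 2.2. We say that $\eta$ has {\em property $(A_M)$} if
$$
\left|\int_{\partial R}u\eta\right|\le M\|\eta\|\,\dist(u,H^\infty(\Di))
$$
for every $u\in L^\infty(\T)$ with $u\circ\gamma=\overline{\alpha(\gamma)}u$, $\gamma\in\Gamma$. Such functions $u$ are extended harmonically to $\Di$.

\begin{Prop}\label{estimate}
Every $\eta$ has property $(A_M)$ with $M=C\sqrt{1+W(R)}\,e^{W(R)}$.
\end{Prop}
{\bf Proof.} We may assume that $u=u_0+F$ with $F\in H^\infty(\Di)$ and $|u_0|\le1$. Take $H$ from Lemma \ref{major}. Put $r=e^\psi=|\eta|/H\le2$.

The function $\beta=|u_{\bar z}|/\lambda=|(u_0)_{\bar z}|/\lambda$ is $\Gamma$-invariant. It satisfies $\beta\le1/2$ and $4\beta^2\le\Delta|u_0|^2$. Since $k\le2g_\Di$, Green's formula in $\Di$ gives $\int_\Di k(\cdot,x)\beta^2dA\le\pi$ for every $x$. Integrating against $\nu$, we obtain
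\begin{equation}\label{e1}
\int_RH\beta^2dA\le m/4 .
\end{equation}
Next, (\ref{lap}) gives $\Delta r^2\ge4|\nabla r|^2-8(1-|Y|^2)$. By Green's formula,
$$\int_RH\Delta r^2dA=\int_{\partial R}r^2d\omega-\int_Rr^2d\sigma\le4m .$$
Hence
\begin{equation}\label{e2}
\int_RH|\nabla r|^2dA\le m+2I .
\end{equation}

The form $u\eta$ is single-valued on $R$. Write $d(u\eta)=q\,dA$, so that
$$q=2iu_{\bar z}f/\lambda^2,\qquad|q|=2\beta rH\le2H .$$
Let $L=\log H$. Since $u_{\bar z}$ is antiholomorphic,
$\partial q=2q\,\partial\log|\eta|=2q\,(\partial L+\partial\psi)$.
We also have $i\partial L\wedge\bar\partial L=\frac12|Y|^2dA$ and $i\partial\bar\partial L=\frac12(\Delta H/H-|Y|^2)\,dA$. These formulas give
\begin{equation}\label{wolff}
q\,dA=2i\,d(q\,\bar\partial L)+q(1-|Y|^2)\,dA+\frac qH\,d\sigma-4iq\,\partial\psi\wedge\bar\partial L .
\end{equation}
Integrate (\ref{wolff}) over $\Omega_t$ and let $t\to0$. By Stokes' theorem the left side tends to $\int_{\partial R}u\eta$. The first term on the right contributes at most $2\int_{\partial\Omega_t}H\,ds$, which tends to $2m$. The third contributes at most $2m$. The remaining two contribute at most
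$$
4\int_R\beta H(1-|Y|^2)\,dA+4\int_R\beta H|\nabla r|\,dA .
$$
By Cauchy--Schwarz, (\ref{e1}) and (\ref{e2}), we conclude that
$$\left|\int_{\partial R}u\eta\right|\le C\sqrt{m(m+I)} .$$
Lemmas \ref{GB} and \ref{major} complete the proof. \hfill$\Box$

\medskip
For a polynomial $\phi$ put
$$S\phi:=\sum_\gamma(\phi/f)\circ\gamma=\frac1f\sum_\gamma\overline{\alpha(\gamma)}\,(\phi\circ\gamma)\gamma' .$$
This series converges absolutely and uniformly on $\overline R$, and
\begin{equation}\label{unfold}
\int_{\partial R}\sum_\gamma|\phi/f|\circ\gamma\ dw=\int_\T|\phi||dz|=:\|\phi\|_1 .
\end{equation}

\begin{Lm}\label{dual}
If $\eta$ has property $(A_M)$, there are polynomials $\phi_n$ with $\|\phi_n\|_1\le M\|\eta\|$ and $S\phi_n\to1$ locally uniformly in $R$.
\end{Lm}
{\bf Proof.} It suffices to obtain convergence in $L^1(w)$. If this is impossible, the Hahn--Banach theorem gives $v\in L^\infty(w)$ with
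$$\left|\int v\,dw\right|>\sup\left\{\left|\int v\,S\phi\,dw\right|:\|\phi\|_1\le M\|\eta\|\right\}.$$
Write $v\,dw=u\eta$ on $\partial R$. Then $u\circ\gamma=\overline{\alpha(\gamma)}u$ and $\int v\,S\phi\,dw=\int_\T u\phi\,dz$. By the duality of $H^1$ and $L^\infty/H^\infty$, the supremum equals $M\|\eta\|\dist(u,H^\infty(\Di))$. This contradicts $(A_M)$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{main}.} We proceed in four steps.

\smallskip
{\em Step 1: existence of a fibrewise projector.} Let $W=W(U)<\infty$ and $M=C\sqrt{1+W}e^W$. By Lemma \ref{exh}, Proposition \ref{estimate} holds with this $M$ on each $R=R_n$.

Fix such an $R$, a compact set $E\subset R$ and $\varepsilon>0$. Let $\mathcal A$ be the convex set of holomorphic functions $h$ on the universal covering of $R$ such that $\varphi_h:=\sum_\gamma|h\circ\gamma|$ converges locally uniformly and $|\sum_\gamma h\circ\gamma-1|\le\varepsilon$ on $E$. Here the sums are over the deck group of $R$.

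Let $\mu$ be a probability measure on $E$. Its balayage $w$ onto $\partial R$ is smooth and positive, of mass $1$. Apply Lemma \ref{dual} to the associated form. We get $h=\phi/f\in\mathcal A$ with $\|\phi\|_1\le M$. As $\varphi_h$ is subharmonic and continuous on $\overline R$, (\ref{unfold}) gives
$$\int\varphi_h\,d\mu\le\int\varphi_h\,dw\le M .$$
The real continuous functions on $E$ that majorize some $\varphi_h$, $h\in\mathcal A$, form a convex set. If it missed the open convex set of functions less than $M+\varepsilon$, a probability measure would separate the two sets. We have just excluded this. So $\varphi_h<M+\varepsilon$ on $E$ for some $h\in\mathcal A$.

Return to $U=\Di/\Gamma$, and assume that $p(0)\in R_1$. The component $D_n$ of $p^{-1}(R_n)$ containing $0$ is the universal covering of $R_n$. Its deck group is a subgroup $\Gamma_n\subset\Gamma$, and $D_n\uparrow\Di$, $\Gamma_n\uparrow\Gamma$. Take $E=\overline R_{n-1}$ and $\varepsilon=1/n$ above, and call the resulting function $h_n$. Along a free ultrafilter put
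$$
P_z[x]:=\lim_n\sum_{\gamma\in\Gamma_n}h_n(\gamma z)x_\gamma,\qquad x\in l^\infty(\Gamma).
$$
This family satisfies (\ref{fibre}), with $\|P\|\le M$. It is weak $*$ holomorphic by Montel's theorem, and hence holomorphic.

\smallskip
{\em Step 2: existence of a normal projector.} Suppose also that $U$ has no punctures. We first check that $g:=g_U(\cdot,p(0))$ tends to $0$ at infinity. (For Widom surfaces this is known; see [H].)

For $t>0$ the set $\Omega=\{g>t\}$ is connected and incompressible. By monotonicity and $W<\infty$, it has finite topology. It has no punctures: an arbitrarily short loop around one would be essential in $U$, and would give a parabolic element of $\Gamma$. So $\Omega$ is conformally a bordered surface. Exhaustion of $U$ shows that $g-t\le g_\Omega(\cdot,p(0))$. Hence $\{g\ge2t\}$ is compact, as claimed.

Let $D$ be the closed Dirichlet domain of $\Gamma$ centred at $0$. The map $p|_D$ is proper, and $g\circ p=\sum_\gamma g_\Di(\cdot,\gamma0)$. Therefore there are increasing finite sets $T_n\subset\Gamma$, containing the identity, with
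$$\sum_{\gamma\notin T_n}g_\Di(z,\gamma0)\le2^{-n},\qquad z\in D,\ n\ge1.$$
Let $B_n$ be the Blaschke product with zeros $\gamma0$, $\gamma\notin T_n$, and $B_n(0)>0$. Put $B=\prod_nB_n$. Then $|B|\ge1/e$ on $D$. By the Schwarz lemma, $|B(\gamma z)|\le|z|^n$ for $\gamma\notin T_n$. Thus $z\mapsto(B(\gamma z))_\gamma$ is a holomorphic map into $c_0(\Gamma)$ whose norm lies between $1/e$ and $1$.

We use the following theorem of Uchiyama and Rutsky [R, Theorem 2]. If $(f_j)$ is a holomorphic map $\Di\to c_0$ with $0<\delta\le\sup_j|f_j(z)|\le1$, then there are holomorphic $b_j$ with $\sum f_jb_j=1$ and $\sum|b_j|\le C(\delta)$. It gives functions $b_\gamma$ with
$$\sum_\gamma(B\circ\gamma)\,b_\gamma=1,\qquad\sum_\gamma|b_\gamma|\le C .$$
With $P$ from Step 1, define $b(z):=P_z[(b_{\delta^{-1}}(\delta z))_\delta]$. By (\ref{fibre}),
$$b(\gamma z)=P_z[(b_{\gamma\delta^{-1}}(\delta z))_\delta].$$
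Testing against finite sums with unimodular coefficients gives $\sum_\gamma|b\circ\gamma|\le C\|P\|$. Moreover,
$$\sum_\gamma B(\gamma z)\,b_{\gamma\delta^{-1}}(\delta z)=1$$
for every $\delta$. The convergence is uniform in $\delta$ because $B(\gamma z)\to0$. So $P_z$ may be applied term by term. Thus $h=Bb$ satisfies $\sum h\circ\gamma=1$ and $\sum|h\circ\gamma|\le C\|P\|$, and it defines a normal projector.

\smallskip
{\em Step 3: the inequality in} (4). Let $U$ have a fibrewise projector of norm $M$; note that $M\ge1$. By Lemma \ref{pull}, each $R=R_n$ has one of norm at most $M$, which we call $P$. We now use the notation of Section 2.2 for $R$. For a unimodular character $\alpha$ and a bounded function $F$ put
\begin{equation}\label{twist}
P^\alpha F(z):=P_z[(\alpha(\gamma)F(\gamma z))_\gamma].
\end{equation}
Then $(P^\alpha F)\circ\gamma=\overline{\alpha(\gamma)}P^\alpha F$, and $P^\alpha$ preserves holomorphy.

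For $u$ as in $(A_M)$ we have $P^\alpha u=u$. Hence $|u-P^\alpha F|\le M\|u-F\|_\infty$ for every $F\in H^\infty(\Di)$. Also $\int_{\partial R}(P^\alpha F)\eta=0$ by Cauchy's theorem. So every $\eta$ has property $(A_M)$.

Let $\nu=\sum a_j\delta_{z_j}$ be a finitely supported probability measure on $R$, so that $m=4\pi$. Let $\eta$ be associated with $w=\omega$. By (\ref{ent}),
\begin{equation}\label{Ipsi}
I\le4\pi(1+\psi_\nu).
\end{equation}
We bound $\psi_\nu$ by transferring the problem to the disk. Lemma \ref{dual} gives a polynomial $\phi$ with $\|\phi\|_1\le4\pi M$ and $|S\phi(z_j)|>1/2$ for all $j$. Put $v=|\phi|/\lambda$. For each $j$ there are finitely many distinct points $z_{jl}\in\Di$ over $z_j$ with $v(z_{jl})>0$ and
$$s_j:=\sum_lv(z_{jl})\ge|\eta|(z_j)/2 .$$
Define
$$t_{jl}=v(z_{jl})/s_j,\qquad\nu_1=\sum_{j,l}a_jt_{jl}\delta_{z_{jl}},\qquad H_1=\int k(\cdot,x)\,d\nu_1(x).$$
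Then $\sum_\gamma H_1\circ\gamma=H$, so $\sum_lH_1(z_{jl})\le H(z_j)$. By concavity of the logarithm,
$$
\sum_lt_{jl}\log\frac{v(z_{jl})}{H_1(z_{jl})}=\log s_j-\sum_lt_{jl}\log\frac{H_1(z_{jl})}{t_{jl}}\ge\log\frac{|\eta|(z_j)}{2H(z_j)} .
$$
Let $\eta_1$ be the form on the surface $\Di$ associated with $\sqrt{1+|\phi|^2}\,|dz|$. Then $v\le|\eta_1|$ by the maximum principle, and $\|\eta_1\|\le4\pi(M+1)$. Since $W(\Di)=0$, inequality (\ref{embed}) for the disk gives
$$
\psi_\nu-\log2\le\int\log\frac{|\eta_1|}{H_1}\,d\nu_1\le2+\log(M+1).
$$
By (\ref{Ipsi}), $I\le C(1+\log M)$. Lemmas \ref{compare} and \ref{exh} now give $W(U)\le C(1+\log M)$.

\smallskip
{\em Step 4: a normal projector excludes punctures.} Suppose that $\Gamma$ contains a parabolic element. By Lemma \ref{pull}, the cyclic group it generates also has a normal projector. Passing to the upper half-plane, we get a holomorphic $h$ with
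$$\sum_nh(z+n)=1,\qquad\sum_n|h(z+n)|\le\|P\| .$$
The inequality shows that $h\in H^1$, so $\int h(x+iy)\,dx=0$. The equality shows that this integral is $1$, a contradiction.

The four steps prove all assertions of the theorem. \hfill$\Box$

\medskip
\noindent{\bf Proof of Corollary \ref{corona}.} Carleson's theorem [Ca] gives $v_j\in H^\infty(\Di)$ with $\sum f_jv_j=1$ and $\|v_j\|\le C(n,\delta)$. Take $u_j=Pv_j$ and use (\ref{module}). \hfill$\Box$

\begin{Rem}\label{recover}
{\rm For a bordered surface $R$ we have $W(R)<\infty$. Indeed, the kernel $\sum_\gamma k(z,\gamma x)$ is bounded. So, by (\ref{beur}), the integrand in (\ref{W}) vanishes for $t>C(R)$, and it never exceeds $\chi_-(R)$.

Now let $N\Subset M$ be Riemann surfaces as in [Br, Theorem 1.1], and choose a bordered $R$ with $N\subset R\Subset M$. Then $\pi_1(N)\to\pi_1(R)$ is injective. Theorem \ref{main} for $R$ and Lemma \ref{pull} give the conclusion of that theorem for every domain in every covering of $N$.}
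\end{Rem}

\section{Proof of Theorem \ref{holes} and Corollaries \ref{cover}, \ref{conj}.}

{\bf Proof of Theorem \ref{holes}.} Let $R$ belong to a regular exhaustion of $U$, and let $\nu$ be a finitely supported probability measure on $R$. In this section $H$ denotes $G_R\nu$, extended by zero to $V$.

Let $X_1,\dots,X_n$ be the components of $V\setminus R$ that lie in disks of $V$ bounded by curves in $R$. None of them is contained in $U$, because the exhaustion is regular. So each contains a hole, and $\rho_V(X_j)\le\rho$. Let $\Phi_j>0$ be the flux of $H$ through $\partial X_j$. Then $\sum\Phi_j\le2\pi$.

For a regular value $t>0$ put $\Omega=\{H>t\}$. Let $\widehat\Omega$ be the union of $\Omega$ and all disks of $V$ bounded by curves in $\Omega$. This set is incompressible in $V$. By the minimum principle it lies in $\{G_V\nu>t\}$. The difference $\widehat\Omega\setminus\Omega$ consists of finitely many compact planar surfaces $Q$; let $N(t)$ be their number.

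Suppose that a component $\Omega'$ of $\widehat\Omega$ contains $l$ of the sets $Q$. Then $H_2(\Omega',\Omega\cap\Omega')$ has rank $l$, so $b_1(\Omega\cap\Omega')\le b_1(\Omega')+l$. Consequently
$$\chi_-(\Omega\cap\Omega')\le\max\{b_1(\Omega\cap\Omega')-1,0\}\le\chi_-(\Omega')+l .$$
Summing over $\Omega'$ and using (\ref{mono}), we get
\begin{equation}\label{fill}
\chi_-(\Omega)\le\chi_-(\{G_V\nu>t\})+N(t).
\end{equation}

Every $Q$ contains some $X_j$, since otherwise $H$ would be harmonic in $Q$ and constant on $\partial Q$. The flux of $H$ through $\partial Q$ is
$$\Phi(Q):=\int_{\partial Q}|\nabla H|\,ds=\sum_{X_j\subset Q}\Phi_j .$$
Let $Q_j(t)$ be the set $Q$ containing $X_j$, and let $E_j$ be the set of regular values $t$ for which it exists. Then
\begin{equation}\label{count}
\int_0^\infty N(t)\,dt=\sum_j\Phi_j\int_{E_j}\frac{dt}{\Phi(Q_j(t))}.
\end{equation}

Let $v=G_V\mu$, where $\mu$ is the equilibrium probability measure of $X_j$. Its Dirichlet integral is $2\pi\rho_V(X_j)$, and its flux through $\partial Q_j(t)$ is $2\pi$. By Cauchy--Schwarz,
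$$
4\pi^2\le\Big(\int_{\partial Q_j(t)}|\nabla v|\,ds\Big)^2\le\Phi(Q_j(t))\int_{\{H=t\}}\frac{|\nabla v|^2}{|\nabla H|}\,ds .
$$
By the coarea formula, the integral over $E_j$ in (\ref{count}) is at most $\rho_V(X_j)/2\pi$. Hence $\int_0^\infty N(t)\,dt\le\rho$. Now (\ref{fill}) and Lemma \ref{exh} give $W(U)\le W(V)+\rho$.

Finally, suppose that $U$ has a puncture and $V$ has none. A short loop around the puncture is then contractible in $V$. The inclusion of a punctured disk neighbourhood therefore lifts to a bounded holomorphic function, and so extends across the centre. The image of the centre is not in $U$, since the loop is essential in $U$. It is a one-point hole, whose Robin constant is infinite. This contradicts the hypothesis. \hfill$\Box$

\medskip
\noindent{\bf Proof of Corollary \ref{cover}.} By Remark \ref{recover} and Theorem \ref{main}, $N$ has a fibrewise projector. By Lemma \ref{pull}, $V$ has one of no greater norm. Theorem \ref{main}(4) gives $W(V)\le C(N)$, and $V$ has no punctures. Apply Theorems \ref{holes} and \ref{main}. \hfill$\Box$

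\medskip
\noindent{\bf Proof of Corollary \ref{conj}.} Take $V=\Di$. Every hole contains a disk of pseudohyperbolic radius $c$, whose Robin constant is $\log(1/c)$. By Theorem \ref{holes}, $W(U)\le\log(1/c)$ and $U$ has no punctures. Apply Theorem \ref{main}. \hfill$\Box$

\section{Sharpness of the Estimates.}

\begin{Prop}\label{sharp}
For every sufficiently small $c>0$ there is a domain $U$, obtained from $\Di$ by removing finitely many disjoint closed disks of pseudohyperbolic radius $c$, on which every fibrewise projector satisfies
$$\|P\|\ge\frac1{Cc\log^2(1/c)} .$$
\end{Prop}
{\bf Proof.} Put $L=\log(1/c)$, $\theta=1/L$, $n=\lceil2L^2\rceil$ and $b(z)=z^n-2^{-n}$. Remove from $\Di$ the closed disks of pseudohyperbolic radius $c$ centred at the zeros of $b$. Since $nc$ is small, these disks are disjoint, and $|b|\ge2^{-n}c$ on their boundaries. Their boundaries have total length at most $Cnc$. Also $U\supset\{|z|<1/4\}$.

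Normalize the covering by $p(0)=0$. The Blaschke product $B$ with zeros $\gamma0$, $\gamma\in\Gamma$, satisfies $|B|=\exp(-g_U(p(\cdot),0))\ge|p|$. Hence
$$(1-|\gamma0|^2)\,|B'(\gamma0)|=|B'(0)|\ge|p'(0)|\ge1/4 .$$
By Carleson's interpolation theorem [Ca1], the orbit of $0$ is interpolating with an absolute constant.

A branch of $(b\circ p)^\theta$ is multiplied by $\overline{\alpha(\gamma)}$ under $\gamma\in\Gamma$, for some unimodular character $\alpha$. Choose $F\in H^\infty(\Di)$ with $F(\gamma0)=\overline{\alpha(\gamma)}$ and $\|F\|\le C$. With $P^\alpha$ as in (\ref{twist}), we have $P^\alpha F(0)=1$. The function $u=P^\alpha F/(b\circ p)^\theta$ is single-valued on $U$ and satisfies
$$|u(0)|=2^{n\theta},\qquad|u|\le C\|P\|\,|b|^{-\theta}.$$
Cauchy's formula in $U$ gives
$$2^{n\theta}\le C\|P\|\left(1+nc\,(2^{-n}c)^{-\theta}\right).$$
Since $2^{-n\theta}\le c$ and $c^{-\theta}=e$, we obtain $1\le C\|P\|\,nc$. \hfill$\Box$

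\begin{Rem}
{\rm These domains have $W(U)\le\log(1/c)$. Hence the bound in Theorem \ref{main}(3) cannot be replaced by $Ce^{\kappa W}$ with any $\kappa<1$.}
\end{Rem}

\end{document}
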